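# Dymnikova-Schwinger quantum-corrected wormholes at arbitrary rotation: Exact shadows and recovery of the source from the photon ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the photon ring of a rotating wormhole measures the matter that supports it. For Teo wormholes with radial potentials, we prove an exact identity between the shadow outline, the demagnification of successive images, and the shear of the frame dragging. It gives the lapse and shape function on the photon shell in closed form, at any spin and without parametrizing either function. We apply it to Dymnikova-Schwinger matter corrected by the generalized uncertainty principle (GUP), for which we also construct exact rotating solutions. An arbitrarily short arc of the ring fixes the ratio of the minimal length to the matter scale, even when the lapse, spin, inclination and distance are unknown. When the matter carries no angular momentum, any nonzero projected spin suffices. With the commonly prescribed dragging $2J/r^3$, recovery is possible precisely above an explicit spin threshold. The shadow alone is insufficient in both cases.

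---

**Introduction:** Traversable wormholes entered general relativity through the solutions of Ellis and Bronnikov [1] and the analysis of Morris and Thorne [2]. Teo [3] supplied the rotating metric used in most later work. Its frame dragging is usually prescribed. It can instead be obtained from the field equations, as Hartle did for stars [4], and this has been done for slowly rotating wormholes with scalar or fluid sources [5, 6]. Batic, Dutykh and Sukaiti [7] solved the dragging equation at arbitrary spin for unit lapse and shape function $r_0^2/r$. They observed that the shadow then depends indirectly on the shape function.

Shadows of Teo wormholes were first computed by Nedkova, Tinchev and Yazadjiev [8]. Shaikh [9] and Gyulchev and co-workers [10] included the photon orbits at the throat, and Cheng, Xu and Zhao [11] located the onset of cusps for a family of lapses. Just outside the shadow lies the photon ring, a sequence of images that converge at a rate set by a Lyapunov exponent [12, 13]. This exponent probes metric functions that the shadow misses [14], and it has been related to curvature [15]. It has also been used to compare wormhole models with black holes [16]. Inverse methods are available for static geometries once the redshift function, or a relation between metric components, is specified [17, 18].

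The source considered here goes back to Dymnikova's regular black hole [19]. Estrada and Muniz [20] used its analogy with the Schwinger effect to add a GUP correction, and built static wormholes from it. Errehymy and co-workers [21] set these wormholes in slow rotation with a prescribed dragging and studied equatorial photons for three lapse profiles. They concluded that the photon sphere and the shadow carry a quantum imprint. They did not determine whether that imprint can be separated from the freely chosen lapse.

We settle this question for all spins and inclinations. Our main result is a pair of inversion formulas, Eqs. (17) and (18), and the uniqueness theorem for the GUP parameter that follows from them. To our knowledge, this is the first pointwise reconstruction of a rotating wormhole from its photon ring. We also identify exactly when the recovery fails, which includes the slow-rotation regime of Ref. [21].

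**Stationary, axisymmetric wormholes:** **Metric and field equations:** In geometrized units and in terms of proper distance $l\in\mathbb R$, the Teo metric with radial potentials is

$$
ds^2=-N(l)^2dt^2+dl^2+r(l)^2\left[d\theta^2+\sin^2\theta\,(d\varphi-\omega(l)\,dt)^2\right]. \tag{1}
$$

A subscript $l$ on a metric function denotes $d/dl$, and a prime denotes $d/dr$. The shape function $b$ is defined by $r_l^2=1-b/r$.

We take $N$ and $r$ smooth and positive. At each end, $N$ and $r_l$ are smooth functions of $1/r$ up to $1/r=0$, with $r_l\to\pm1$ and $N$ tending to a positive constant. That constant is $1$ at the observer's end, $l\to+\infty$.

In the orthonormal frame of the zero-angular-momentum observers, the Einstein equations give (Appendix A)

$$
\begin{aligned}
8\pi\rho&=\frac{1-r_l^2-2rr_{ll}}{r^2}-\sigma^2=\frac{b'}{r^2}-\sigma^2,\\
8\pi P_r&=\frac{r_l^2-1}{r^2}+\frac{2r_lN_l}{rN}+\sigma^2,\\
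8\pi P_\theta&=\frac{r_{ll}}r+\frac{N_{ll}}N+\frac{r_lN_l}{rN}-\sigma^2,\\
8\pi P_\varphi&=8\pi P_\theta-2\sigma^2,
\end{aligned} \tag{2}
$$

where $\sigma=-r\omega_l\sin\theta/(2N)$. The only off-diagonal component is the azimuthal momentum density, which is proportional to $(r^4\omega_l/N)_l$.

**Two laws of frame dragging:** Let $J>0$ be the total angular momentum.

- **Model I** has $\omega=2J/r^3$, as in Refs. [8–11, 21]. The wormhole is mirror symmetric with one throat. Thus $N(r)$ and $b(r)$ are smooth, $b(r_0)=r_0$, $b'(r_0)<1$, and $b<r$ for $r>r_0$.

- **Model II** has matter that carries no angular momentum, the condition used in Ref. [7]. No mirror symmetry is assumed. Then $r^4\omega_l/N$ is constant, so

$$
\omega(l)=6J\int_l^\infty\frac{N}{r^4}\,dl,\qquad \sigma=\frac{3J\sin\theta}{r^3}. \tag{3}
$$

In Model II, $\omega$ tends to a nonzero constant at the far end. Rigidly rotating coordinates remove it there [5, 7].

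**Exact rotating solutions with Dymnikova-Schwinger matter:** The GUP-corrected profile is [20]

$$
\rho_{\rm DS}(r)=\rho_0\,e^{-r^3/a^3}\left(1+\frac{\alpha a}{r^3}\right), \tag{4}
$$

where $\rho_0,a>0$ and $\sqrt\alpha\ge0$ is the minimal length. For a constant $k\in[0,1]$, set

$$
\begin{aligned}
b(r)&=r_0+\frac{8\pi\rho_0a^3}{3}\,[f(r)-f(r_0)]+3kJ^2\left(\frac1{r_0^3}-\frac1{r^3}\right),\\
f(r)&=1-e^{-r^3/a^3}+\frac{\alpha}{a^2}\,{\rm Ei}\!\left(-\frac{r^3}{a^3}\right).
\end{aligned} \tag{5}
$$

The shape function of Refs. [20, 21] is the case $k=0$, $8\pi\rho_0a^3/3=r_0/f(r_0)$. Differentiation gives

$$
b'=8\pi r^2\rho_{\rm DS}+\frac{9kJ^2}{r^4}. \tag{6}
$$

We impose

$$
r_0^3\ge\tfrac23a^3,\qquad b'(r_0)<1. \tag{7}
$$

The first condition makes both terms of Eq. (6) nonincreasing for $r\ge r_0$. Hence $b'<1$ and $b<r$ for $r>r_0$.

The function $r(l)$ solves $r_{ll}=(b-rb')/(2r^2)$ with $r(0)=r_0$ and $r_l(0)=0$. It is therefore analytic and even, has its only critical point at $l=0$, and has two asymptotically flat ends. For any admissible lapse, Eqs. (1), (3) and (5) define a smooth, horizonless wormhole. Its stress tensor is diagonal, with proper energy density

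$$
\rho=\rho_{\rm DS}(r)+\frac{9J^2}{8\pi r^6}\,(k-\sin^2\theta). \tag{8}
$$

No expansion in $J$ has been made. By Eq. (2), the angular term is unavoidable in Model II, and $k$ specifies where the profile (4) holds exactly:

- For $k=0$ it holds on the axis, and every $J$ is allowed.
- For $k=2/3$ it holds for the average over each sphere.
- For $k=1$ it holds on the equator, and $\rho>0$ everywhere.

As in Refs. [2, 20, 21], the pressures follow from the geometry. At the throat, $8\pi(\rho+P_r)=[b'(r_0)-1]/r_0^2<0$.

**Photon motion and null geodesics at arbitrary rotation:** **The shadow:** A photon conserves its energy $E$, its axial angular momentum $L$, and $\Lambda^2=p_\theta^2+L^2/\sin^2\theta$ [8]. The future-directed null condition is

$$
E=\omega L+N\sqrt{p_l^2+\Lambda^2/r^2}. \tag{9}
$$

A distant observer at inclination $\theta_o$ uses the screen coordinates $X=L/(E\sin\theta_o)$ and $Y=p_\theta/E$, so that $X>0$ is the co-rotating side. Write $(X,Y)=\tilde b\,(\cos\psi,\sin\psi)$, where $\tilde b=\Lambda/E$, and define

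$$
u=\frac1{\tilde b},\quad c=\cos\psi,\quad v=\frac Nr,\quad w=\omega\sin\theta_o,\quad j=J\sin\theta_o. \tag{10}
$$

Since $\omega L/\Lambda=cw$, Eq. (9) becomes

$$
W^2\equiv\frac{N^2p_l^2}{\Lambda^2}=(u-U)(u-U+2v),\qquad U(l,c)=v+cw, \tag{11}
$$

and motion requires $u\ge U$.

The shadow consists of the rays that come from the far end, which is taken to be dark. These are the rays with $u>U$ for all $l$. The outline is therefore

$$
\frac1{\tilde b(\psi)}=F(\cos\psi),\qquad F(c)=\max_l\,[\,v(l)+c\,w(l)\,]. \tag{12}
$$

The maximum is attained and is positive. Indeed, at each end $v$ decays as $1/r$ while $w$ approaches its limit as $r^{-3}$. So $U$ exceeds both of its limiting values, one of which is zero.

Equation (12) is a Legendre transform. Equivalently, the shadow is the intersection over $l$ of the regions $v\sqrt{X^2+Y^2}+wX<1$. Each is a convex region bounded by a conic with a focus at the origin. *The shadow is thus convex for every lapse, shape function, spin and inclination.*

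**Regular directions:** In Model I, $U$ is even in $l$, and we restrict to $l\ge0$. For $j>0$, the function $w$ is then strictly decreasing in both models. Call $c\in(-1,1)$ *regular* if $U$ has a single maximizer $l(c)$ and $U_{ll}<0$ there. This maximizer is an unstable spherical photon orbit.

Almost every direction is regular, whatever the lapse. First, $F$ is convex, and each maximizer $l$ supplies a supporting line of slope $w(l)$. The maximizer is therefore unique wherever $F$ is differentiable, which excludes at most countably many $c$.

Second, where $w_l\ne0$ we can write $U_l=w_l(c-g)$ with $g=-v_l/w_l$. A critical point is degenerate only when $c$ is a critical value of $g$, and these values have measure zero by Sard's theorem. The only point with $w_l=0$ is the throat of Model I. There $U_{ll}$ is a nonconstant affine function of $c$ and vanishes at most once.

Maximizers remain bounded as $c$ varies, so the implicit function theorem shows that the regular set is open and that $l(c)$ is smooth on it. Let a dot denote $d/dc$. Differentiating $U_l=0$ gives $\dot l=-w_l/U_{ll}$, and hence

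$$
w=\dot F,\qquad v=F-c\dot F,\qquad \ddot F=w_l\,\dot l=-\frac{w_l^2}{U_{ll}}. \tag{13}
$$

**Demagnification along the ring:** The Hamiltonian (9) depends on the angular variables only through $\Lambda$ and $L$, which Poisson-commute. The angular motion is therefore a great-circle motion through an angle $\chi$, composed with a rotation about the axis. Hamilton's equations give $d\chi/dt=v^2/(u-cw)$ and $|dl/dt|=NW/(u-cw)$. For a ray that turns at $l_{\min}$,

$$
\chi=2\int_{l_{\min}}^\infty\frac{v^2\,dl}{NW}. \tag{14}
$$

Approach the outline from outside along a regular direction. Appendix B shows that

$$
\chi=-\frac{\pi}{\gamma}\ln(F-u)+{\rm const}+o(1),\qquad \gamma^2=-\frac{\pi^2N^2U_{ll}}{v^3}\bigg|_{l(c)}. \tag{15}
$$

The polar angle of the source obeys $\cos\theta_s=\cos\theta_o\cos\chi\pm\sin\theta_o\sin\psi\sin\chi$. At fixed $\psi$, successive images of the celestial equator thus differ by $\pi$ in $\chi$. By Eq. (15), the ratio of their distances from the outline tends to $e^{-\gamma}$. So $\gamma$ is the usual demagnification exponent [13], and it can be read from the image.

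By the *ring data* we mean the two functions $F(c)$ and $\gamma(c)$. If the distance to the wormhole is unknown, $F$ is known only up to a constant factor.

**Reconstruction of the wormhole from its photon ring:** Eliminating $U_{ll}$ between Eqs. (13) and (15), and using $N=rv$, we obtain

$$
\boxed{\;(F-c\dot F)\,\gamma^2\,\ddot F=\pi^2r^2w_l^2\;} \tag{16}
$$

The left side contains only ring data. The right side measures the shear of the frame dragging at the orbit $l(c)$.

Call an interval of regular directions a *resolving arc* if $\ddot F>0$ on it. By Eq. (13), $\dot l\neq0$ there, so the orbits fill a shell of finite thickness. In Model II with $j>0$, every regular interval is resolving. In Model I, the resolving arcs are those whose orbits lie off the throat.

For **Model I**, we have $w=2j/r^3$ and $rw_l=-3wr_l$. Equations (13) and (16) then give

$$
r=\left(\frac{2j}{\dot F}\right)^{1/3},\qquad N=r\,(F-c\dot F),\qquad 1-\frac br=\frac{(F-c\dot F)\,\gamma^2\ddot F}{9\pi^2\dot F^2}. \tag{17}
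$$

For **Model II**, we have $rw_l=-6jv/r^2$. Equation (16) becomes $r^2=6\pi jS$, where

$$
S(c)=\frac1\gamma\sqrt{\frac{F-c\dot F}{\ddot F}} .
$$

It follows that $\dot r=3\pi j\dot S/r$ and $\dot l=\ddot F/w_l=-6\pi^2j/(\gamma^2r)$. Their ratio is $r_l=-\gamma^2\dot S/(2\pi)$, so

$$
r=\sqrt{6\pi jS},\qquad N=r\,(F-c\dot F),\qquad 1-\frac br=\left(\frac{\gamma^2\dot S}{2\pi}\right)^2. \tag{18}
$$

The expressions for $b/r$ contain neither $J$ nor $\theta_o$, and they do not change when $F$ is rescaled. This proves the following.

*On every resolving arc, the ring data determine $b/r$ pointwise, and determine $r$ and $N$ up to constant factors. Neither the spin, the inclination nor the distance is needed. The distance and the projected spin $j$ fix the two factors.*

The dimensionless stresses $r^2\rho$, $r^2P_r$ and $r^2P_\theta$ on the axis then follow from Eq. (2), because they do not depend on those factors. In Model II, a throat within the shell appears as a minimum of $S$ along the ring.

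Light rays see only the conformal class of a metric, so it may seem surprising that they fix $N$ and $r$ separately. The reason is that neither dragging law is conformally invariant. In Model II, it is the Einstein momentum constraint that supplies the conformal factor.

As a check, take the solution of Ref. [7], with $N=1$ and $r^2=l^2+r_0^2$. Direct calculation gives $c=-rl/(6j)$, $\gamma^2=\pi^2(1+l^2/r^2)$ and $\ddot F=36j^2/[r^3(r^2+l^2)]$. Equation (18) returns $1-b/r=l^2/r^2$, that is, $b=r_0^2/r$.

**Recovery of the GUP parameter:** Now let $b$ belong to the family (5), with all its constants and the lapse unknown. Let $r_*$ be the radius corresponding to one chosen point of a resolving arc, and put $y=(r/r_*)^3$.

The data give both $y$ and $b/r$ along the arc. The variable $y$ covers an interval, since $\dot l\ne0$ and $r_l$ vanishes only at the throat. The data therefore also give $b'=b/r+3y\,d(b/r)/dy$. By Eq. (6),

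$$
y^{4/3}\,b'=A\,(y^2+\beta y)\,e^{-\mu y}+B, \tag{19}
$$

with $A=8\pi\rho_0r_*^2$, $\beta=\alpha a/r_*^3$, $\mu=r_*^3/a^3$ and $B=9kJ^2/r_*^4$.

Two expressions of this form that agree on an interval agree for all $y$, by analyticity. The limit $y\to\infty$ fixes $B$. Since $A>0$, the decay rate of the remainder fixes $\mu$, and the polynomial then fixes $A$ and $\beta$. Hence

$$
\frac{\alpha}{a^2}=\beta\mu,\qquad 8\pi\rho_0a^2=A\mu^{-2/3} \tag{20}
$$

are determined. One measured value of $b/r$ fixes the integration constant in $b/r_*$. The largest zero of $r-b$ then gives $r_0/r_*$, and so $r_0/a$. We have proved the following.

*In either model, any resolving arc, however short, uniquely determines $\alpha/a^2$, $\rho_0a^2$ and $r_0/a$. This holds for an arbitrary unknown lapse and for unknown $k$, spin, inclination and distance. In Model II, resolving arcs cover almost all directions whenever $j>0$.*

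**Spin threshold and limits of the reconstruction:** We next show that both the resolving arc and the exponent $\gamma$ are needed.

In Model I, Eq. (12) reads $F=\max_{r\ge r_0}(N/r+2jc/r^3)$. The shape function is absent, as is also visible in the formulas of Refs. [8, 9]. At fixed $r_0$ and $N(r)$, the photon-orbit radii and the shadow are therefore independent of $\alpha$. The quantum imprint attributed to them in Ref. [21] does not occur for these potentials.

Put $n=rN'/N$ and suppose that $n<1$, so that $v$ decreases with $r$. A subscript $0$ on $v$, $w$, $N$ or $n$ will denote the value at the throat. Define

$$
j_c=\inf_{r>r_0}\frac{v_0-v(r)}{2\,(r_0^{-3}-r^{-3})}. \tag{21}
$$

The quotient is continuous and positive, with positive limits at both ends, so $j_c>0$. Moreover,

$$
U(r)-U(r_0)=-[v_0-v(r)]-2jc\,(r_0^{-3}-r^{-3}).
$$

If $j>j_c$, this difference is positive at some radius for all $c$ near $-1$. The maximizer then lies off the throat, and a resolving arc exists.

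If $j\le j_c$, the throat is the only maximizer for every $c>-1$. There $U_{ll}=U'r_{ll}$ and $r_{ll}=[1-b'(r_0)]/(2r_0)$, which gives

$$
F=v_0(1+\epsilon c),\qquad \gamma^2=\frac{\pi^2}{2}\,[1-b'(r_0)]\,(1-n_0+3\epsilon c),\qquad \epsilon=\frac{2j}{N_0r_0^2}. \tag{22}
$$

The shadow is then an exact ellipse, and the whole ring depends on the density only through the number $b'(r_0)$. A change in $\alpha$ can be offset by a change in $\rho_0$.

This degeneracy persists with the normalization of Ref. [21]. In that case $b'(r_0)=3e^{-z}(z+\alpha/a^2)/f(r_0)$ with $z=r_0^3/a^3$. This increases with $\alpha/a^2$ and tends to zero as $z\to\infty$. A small increase in $\alpha/a^2$ is therefore offset by a decrease in $a$.

Equation (22) with $\epsilon=0$ also describes mirror-symmetric wormholes of Model II when $j=0$. We conclude:

*For mirror-symmetric members of the family (5) with $n<1$, the ring data determine $\alpha/a^2$ if and only if $j>j_c$ in Model I, and if and only if $j>0$ in Model II.*

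It remains to show that the shadow alone fails in Model II. Introduce $q=\int_l^\infty r^{-3}dl$, which runs over a finite interval $(0,Q)$. Equation (3) becomes $d\omega/dq=6Jv$, so

$$
F(c)=\max_{0<q<Q}\left[v(q)+6jc\int_0^q v\,dq\right]. \tag{23}
$$

Take any other admissible spatial geometry $\hat r(\hat l)$. Since $Q$ scales as an inverse squared length, a constant rescaling of this geometry makes $\hat Q=Q$. Give it the same $J$ and the lapse $\hat N=\hat r\,v(q)$.

This lapse is admissible. Near either end, with $q$ measured from that end, $\sqrt{2q}$ is a smooth function of $1/r$ that vanishes with unit slope, and likewise for $\hat r$. Thus $\hat N/N=\hat r/r$ is smooth in $1/\hat r$ and tends to $1$.

By Eq. (23), the two wormholes cast identical shadows at every inclination. The second geometry can be any member of the family (5) with $k=0$, and rescaling preserves $\alpha/a^2$. *When the lapse is unknown, even the shadows at all inclinations together do not constrain $\alpha/a^2$.*

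**The three trigonometric lapse profiles:** The results become fully explicit when $N=N(r)$ and

$$
|n|\le\tfrac12,\qquad |rn'|\le\tfrac12. \tag{24}
$$

With $\kappa=\tilde r_c/\tilde r_0$, the profiles of Ref. [21] obey the following bounds on both $|n|$ and $|rn'|$.

- **Oscillatory**, $\ln N=\Phi_0\sin(r/\tilde r_0)\,e^{-r/\tilde r_c}$: the bound is $|\Phi_0|(1+\kappa^2)$.
- **Flat**, $\ln N=\Phi_0[1-\cos(r/\tilde r_0)]\,e^{-r/\tilde r_c}$: the bound is $|\Phi_0|(2+\kappa^2)$.
- **Steep**, $\ln N=\Phi_0[\arctan(r/\tilde r_0)-\pi/2]$, normalized here at infinity: the bound is $|\Phi_0|/2$.

For the first two, write $\ln N$ in terms of $e^{-x}$ and $e^{-(1-i\kappa)x}$ with $x=r/\tilde r_c$, and use $(x+x^2)e^{-x}\le e^{-1}+4e^{-2}<1$. For the third, $r=\tilde r_0\tan\zeta$ gives $n=\tfrac12\Phi_0\sin2\zeta$ and $rn'=\tfrac14\Phi_0\sin4\zeta$. With the value $\Phi_0=0.005$ of Ref. [21], all three satisfy Eq. (24) for $\kappa\le9$.

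In Model I, $U'=-(G+6jc)/r^4$ with $G=Nr^2(1-n)$. Under Eq. (24),

$$
G'=Nr\,[(2+n)(1-n)-rn']>0.
$$

By Cauchy's mean value theorem, the quotient in Eq. (21) equals $G/6$ at an intermediate radius. Therefore

$$
j_c=\tfrac16N_0r_0^2(1-n_0). \tag{25}
$$

For $r_0=0.9$ and a nearly constant lapse, $j_c\approx0.135$.

The sign of $G'$ decides whether an orbit off the throat is a maximum of $U$, which provides an independent check. For the lapse $\exp(-r_0/r-\lambda r_0^2/r^2)$, one finds $G'(r_0)\propto1-2\lambda-4\lambda^2$. This changes sign at the cusp threshold $\lambda=(\sqrt5-1)/4$ of Ref. [11].

In Model II, $U_l=-N(\Pi+6jc)/r^4$ with $\Pi=(1-n)r^2r_l$. Differentiation gives

$$
\frac{\Pi_l}{r}=\frac12(1-n)(1-b')+\left(1-\frac br\right)\left[\frac32(1-n)-rn'\right]. \tag{26}
$$

This is positive by Eqs. (7) and (24), and it equals $\gamma^2/\pi^2$ at a photon orbit. Thus $\Pi$ increases from $-\infty$ to $\infty$, every direction is regular, and the outline is smooth. The ring reconstructs the whole shell $|\Pi|<6j$, half of which lies beyond the throat.

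The equatorial light rings satisfy $\Pi=\mp6J$. The co-rotating ring lies behind the throat and the counter-rotating ring in front of it. Their common areal radius solves

$$
(1-n)^2\,r^3\,[r-b(r)]=36J^2. \tag{27}
$$

In this model the quantum correction does change the shadow, and with a definite sign. Increase $\alpha$ within Eq. (7) at fixed $N(r)$, $J$, $k$, $r_0$ and $a$, with $\rho_0$ either fixed or normalized as in Ref. [21]. Then $b(r)$ increases for every $r>r_0$, so the root of Eq. (27) moves outward.

The element $|dl|=dr/\sqrt{1-b/r}$ also increases. By Eq. (3), $w$ therefore increases at every radius on both sides, while $v$ is unchanged. Equation (12) shows that $F$ strictly increases for $c>0$ and strictly decreases for $c<0$. *At every allowed spin, and for $j>0$, the GUP correction draws the entire co-rotating half of the outline inward and pushes the counter-rotating half outward.*

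For these three profiles in Model II, the full ring also locates the screen origin and axis. Mirror symmetry gives $w(-l)=2w_0-w(l)$, and hence

$$
F(c)-F(-c)=2w_0c,\qquad \gamma(-c)=\gamma(c). \tag{28}
$$

So $\gamma$ takes equal values at the two ends of every chord through the origin.

Suppose a second interior point had this property. The line through the two points cuts the outline into two arcs. Passing along a chord through one point and back through the other maps each open arc homeomorphically onto itself, without a fixed point. All iterates on an arc converge to the same endpoint, which forces the continuous function $\gamma$ to be constant.

But Eq. (26) is analytic in $r$, is at most $3/4$ at the throat, and tends to $2$ at infinity. It is therefore constant on no interval. The origin is thus unique, and the first relation in Eq. (28) gives the axis.

**Table I.** The two dragging laws for the family (5), with lapses obeying Eq. (24).

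| | Model I | Model II |
|---|---|---|
| Frame dragging | $2J/r^3$ | Eq. (3) |
| Co-rotating light ring | At the throat | Behind the throat |
| Shadow at fixed lapse and $r_0$ | Independent of $\alpha$ | Each half moves monotonically with $\alpha$ |
| Ring fixes $\alpha/a^2$ exactly when | $j>N_0r_0^2(1-n_0)/6$ | $j>0$ |
| Reconstructed shell | $Nr^2(1-n)<6j$ | $(1-n)^2r^3(r-b)<36j^2$, on both sides |

**Concluding Remarks:** The outline and demagnification of the photon ring determine the lapse and shape function of a rotating Teo wormhole on its photon shell, through Eqs. (17) and (18). For Dymnikova-Schwinger matter, this turns the qualitative imprint proposed in Ref. [21] into a unique determination of $\alpha/a^2$ that does not depend on the choice of lapse. The conditions are sharp. The shadow alone is insufficient, and the prescribed dragging $2J/r^3$ requires a projected spin above $j_c$.

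The results assume radial potentials and one of the two stated dragging laws. They do not cover angle-dependent potentials such as the choice $N=K$ that also appears in Ref. [21]. The exact solutions contain the unavoidable angular term of Eq. (8), and we have not examined their dynamical stability. Finally, the uniqueness statements concern exact data. The inversion takes several derivatives of the outline, and $\alpha/a^2$ is extremely small for a macroscopic wormhole with a Planckian minimal length, so we make no claim of detectability with planned instruments.

**Appendix A: Field equations in the dragged frame**

The slices of Eq. (1) have the metric $h=dl^2+r^2d\Omega^2$ and the shift $\mathbf B=-\omega\,\partial_\varphi$. Their extrinsic curvature $K=\mathcal L_{\mathbf B}h/(2N)$ is trace-free, with the single independent component $K_{l\varphi}=\sigma r\sin\theta$.

The Gauss equation adds $-\tfrac12K_{ij}K^{ij}=-\sigma^2$ to the static value of $G_{(t)(t)}$. The only nonzero component of the Codazzi equation is

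$$
D_iK^i{}_\varphi=-\frac{\sin^2\theta}{2r^2}\left(\frac{r^4\omega_l}{N}\right)_l .
$$

The spatial components of the spacetime Ricci tensor differ from their static values by $N^{-1}\mathcal L_{\mathbf B}K_{ij}-2K_{im}K^m{}_j$. The first term has only an $ll$ component, equal to $-2\omega_lK_{l\varphi}/N=4\sigma^2$. In the orthonormal frame $(l,\theta,\varphi)$, the difference is therefore ${\rm diag}(2,0,-2)\,\sigma^2$.

The identity $2G_{(t)(t)}=R_{(t)(t)}+\sum_iR_{(i)(i)}$ then shows that $R_{(t)(t)}$ changes by $-2\sigma^2$. The scalar curvature changes by $2\sigma^2$, and the Einstein tensor by ${\rm diag}(-1,1,-1,-3)\,\sigma^2$. Adding the static expressions [2] gives Eq. (2).

**Appendix B: Near-critical rays**

We adapt the strong-deflection argument of Ref. [12] to a fixed regular direction. Put $\delta=F-u>0$. Near $l(c)$, choose a smooth increasing coordinate $\xi$ with $F-U=\xi^2$. At $\xi=0$ it satisfies $dl/d\xi=\sqrt{2/|U_{ll}|}$.

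Since the maximizer is unique, for small $\delta$ the ray turns at $\xi=\sqrt\delta$. Fix a small $\xi_1>0$. Beyond $\xi_1$, the quantity $u-U$ is bounded away from zero and the integrand of Eq. (14) is $O(l^{-2})$. That part of $\chi$ has a finite limit as $\delta\to0$.

By Eq. (11), the remaining part is

$$
2\int_{\sqrt\delta}^{\xi_1}\frac{H(\xi,\delta)\,d\xi}{\sqrt{\xi^2-\delta}},\qquad H=\frac{v^2\,dl/d\xi}{N\sqrt{\xi^2-\delta+2v}} .
$$

The function $H$ is smooth, so $H=H(0,0)+\xi H_1(\xi)+O(\delta)$ with $H_1$ smooth, and

$$
H(0,0)=\frac{v^{3/2}}{N\sqrt{|U_{ll}|}}=\frac\pi\gamma .
$$

The constant term contributes $(\pi/\gamma)[-\ln\delta+2\ln(2\xi_1)]+o(1)$. The second term has a finite limit, as the substitution $\tau=\sqrt{\xi^2-\delta}$ shows. The third contributes $O(\delta\ln\delta)$. This proves Eq. (15).
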